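# Nonlinear Susceptibility: An Exact Solution and a Parameter-Free Test of the Quadrupolar Kondo Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the nonlinear susceptibility of a cubic ion that fluctuates between a quadrupolar ($5f^2$) and a Kramers ($5f^3$) doublet, exactly and at all temperatures and valences. To do so we reduce the infinite set of Bethe ansatz equations of the two-channel Anderson model to one linear differential equation. At low temperatures the leading term is not the positive, anisotropic logarithm of earlier work. It is *negative* and *isotropic*, $\chi_3\simeq-(3\pi^2/2T)(d\chi_1/d\ln T)^2$, whichever doublet lies lowest. A small anisotropy therefore does not by itself exclude a quadrupolar ground state. The amplitude relation provides a replacement test, with no adjustable parameters and no dependence on the crystal-field scheme.

---

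A number of cubic $f$-electron metals fail to become Fermi liquids on cooling. The quadrupolar Kondo effect, proposed by Cox [1] for UBe$_{13}$, attributes this to the overscreening of a non-magnetic $\Gamma_3$ doublet by two channels of conduction electrons [2]. The proposal is hard to test because the valence and the crystal-field levels of the ion are seldom known. In this Letter we solve for the nonlinear susceptibility ($\chi_3$) at arbitrary valence, and derive relations between measured quantities that require neither piece of information.

Ramirez *et al.* [3] introduced $\chi_3$ as a test of this scenario. They argued that a quadrupolar doublet gives a large and strongly temperature-dependent relative anisotropy. In UBe$_{13}$ they found a negative, nearly isotropic $\chi_3$, and inferred a Kramers ground state. Measurements on U$_{0.9}$Th$_{0.1}$Be$_{13}$ later suggested mixed valence [4]. Recently Shimizu *et al.* [5] reported $\chi_1\sim-\ln T$ between 1 and 20 K in UBe$_{13}$, together with $\chi_3<0$ and a positive fifth-order response.

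The model that contains both doublets is the two-channel Anderson model. Schiller, Anders and Cox [6] computed its $\chi_3$ numerically, and found that about 60% quadrupolar weight is compatible with the UBe$_{13}$ data, although the energy scale is too large. Bolech and Andrei [7] expressed its thermodynamics through infinitely many nonlinear integral equations. Johannesson, Andrei and Bolech [8] obtained the valence dependence of its logarithmic susceptibilities, and concluded that the leading term in $\chi_3$ is also logarithmic. We shall see that this is true only of the anisotropic part.

We set $k_B=1$ and expand the magnetization per ion along the field direction $\hat b$,

$$M=\chi_1B+\frac{\chi_3}{3!}B^3+\frac{\chi_5}{5!}B^5+\dots \tag{1}$$

With $\Delta\chi_n\equiv\chi_n^{100}-\chi_n^{111}$, cubic symmetry requires [3]

$$\chi_3=\chi_3^{111}+\Delta\chi_3\,\Phi(\hat b),\qquad \Phi=\tfrac12\left[3(b_x^4+b_y^4+b_z^4)-1\right].\tag{2}$$

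The Kramers doublet $|\sigma=\pm\rangle$ and the quadrupolar doublet $|\alpha=\pm\rangle$ hybridize with a wide, flat band of $\Gamma_8$ electrons:

$$H=\sum_{k\alpha\sigma}\epsilon_kc^\dagger_{k\alpha\sigma}c_{k\alpha\sigma}+\sum_\sigma(\epsilon-\sigma h_s)|\sigma\rangle\langle\sigma|-\sum_\alpha\alpha h_q|\alpha\rangle\langle\alpha|+V\sum_{k\alpha\sigma}\left(c^\dagger_{k\alpha\sigma}|\alpha\rangle\langle\sigma|+{\rm h.c.}\right).\tag{3}$$

As in Ref. [3], $h_s=\mu_0B$ and $h_q=QB^2\sqrt{\Phi/4!}$. The hybridization width is $\Delta_0=\pi\rho V^2$, and the quadrupolar doublet lies lowest for $\epsilon>0$. We use the variables

$$(z,\,s,\,q,\,\delta)=\frac{(\epsilon,\,h_s,\,h_q,\,\Delta_0)}{2\pi T},\qquad g=\frac\delta\pi,\qquad\theta=\frac{\pi\epsilon}{2\Delta_0}.$$

Our first result is that the entire field dependence of the free energy is contained in the equation

$$\psi''(x)=\left[\frac{(2gx+iz)^2-\frac14}{\cos^2x}+s^2w_s(x)+q^2w_q(x)\right]\psi(x),\qquad w_{s,q}=\frac{2e^{\mp ix}}{\cos x}.\tag{4}$$

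Let $u$ and $v$ be the solutions behaving as $(\frac\pi2-x)^{1/2+\delta+iz}$ at $x=\frac\pi2$ and as $(\frac\pi2+x)^{1/2+\delta-iz}$ at $x=-\frac\pi2$ respectively, with field-independent coefficients. Then

$$F(h_s,h_q)-F(0,0)=-T\ln\frac{W}{W_0},\qquad W=v'u-vu',\tag{5}$$

where the subscript 0 denotes zero field. The ratio $W/W_0$ is the Fredholm determinant of the field terms in (4). Expanding it with the Green function $v_0(x_<)u_0(x_>)/W_0$ gives, at every temperature and valence,

$$\begin{aligned}
\chi_1&=\frac{\mu_0^2}{2\pi^2TW_0}\int w_s\,u_0v_0\,dx,\qquad
\Delta\chi_3=\frac{Q^2}{4\pi^2TW_0}\int w_q\,u_0v_0\,dx,\\
\chi_3^{111}&=-\frac{3\mu_0^4}{2\pi^4T^3W_0^2}\iint_{x<x'}w_s(x)v_0(x)^2\,w_s(x')u_0(x')^2\,dx\,dx',
\end{aligned}\tag{6}$$

where the integrals run over $(-\frac\pi2,\frac\pi2)$.

Our second result concerns $T\to0$. Both $\chi_1$ and $\Delta\chi_3$ become logarithmic, with slopes

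$$A=-\frac{d\chi_1}{d\ln T},\qquad A_Q=-\frac{d\Delta\chi_3}{d\ln T}.$$

These two slopes determine the more singular responses:

$$\boxed{\;\chi_3\simeq-\frac{3\pi^2}{2}\frac{A^2}{T},\qquad \chi_5\simeq210\,\zeta(3)\frac{A^3}{T^2},\qquad \Delta\chi_5\simeq-\frac{15\pi^2}{2}\frac{AA_Q}{T}.\;}\tag{7}$$

We first derive (5), then deduce (7), and finally show that (7) extends beyond the model (3).

Our starting point is the thermodynamic Bethe ansatz of Ref. [7]. Define

$$G(z)=\frac1{4\delta\cosh(\pi z/2\delta)},\qquad K_n(z)=\frac{n\delta/\pi}{z^2+n^2\delta^2},\qquad f_j=\ln(1+\eta_j).$$

Writing $\eta_{s0}$ and $\eta_b$ for the functions called $\bar\eta_u$ and $\bar\eta_b$ there, the equations read

$$\begin{aligned}
\ln\eta_{q1}&=\ln\eta_b+4\pi z=G*(f_{q2}-f_{s0}),\\
\ln\eta_{s0}&=-2\pi z+G*(f_{s1}+f_{q1}-f_b),\\
\ln\eta_{q2}&=G*(f_{q3}+f_{q1}-f_b),\\
\ln\eta_{an}&=G*(f_{a,n-1}+f_{a,n+1})\qquad(a=s,\ n\ge1;\ \ a=q,\ n\ge3).
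\end{aligned}\tag{8}$$

The boundary conditions and the impurity free energy are

$$\lim_{n\to\infty}(K_{n+1}*f_{an}-K_n*f_{a,n+1})=-\frac{2h_a}T,\qquad F=-T\,G*(K_1*f_{s0}+K_2*f_b+f_{q1}).\tag{9}$$

For a wide flat band it makes no difference whether the fields also act on the conduction electrons. Besides (8) and (9), we use only the standard fact that the partition function of a single impurity is analytic in $\Delta_0$ at $T>0$.

We solve these equations with Wronskians. The method is that of the correspondence between differential equations and integrable models [9], which has been applied to exchange models without valence fluctuations [10].

Equation (4) is singular at $x_m=m\pi/2$ for odd $m$, with exponents $\frac12\pm\kappa_m$, where $\kappa_m=m\delta+iz$. Define solutions just to the left and just to the right of $x_m$ by

$$u_m\simeq\frac{\sqrt{2\pi}\,(x_m-x)^{1/2+\kappa_m}}{\Gamma(1+2\kappa_m)},\qquad v_m\simeq\frac{\sqrt{2\pi}\,(x-x_m)^{1/2-\kappa_m}}{\Gamma(1-2\kappa_m)},$$

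and take $u=u_1$, $v=v_{-1}$. We write $[f,h]=f'h-fh'$ and $X^\pm(z)=X(z\pm i\delta)$.

A translation $x\to x+\pi$ is equivalent to $z\to z-2i\delta$. Hence $[v_m,u_{m+2n}]$ depends on $m$ and $z$ only through $z_c=z-i(m+n)\delta$. We call this Wronskian $e^{\pi z_c}\ell_n(z_c)$ when the solutions are continued through the upper half-plane, and $e^{-\pi z_c}r_n(z_c)$ when they are continued through the lower one. The definitions give

$$r_0=-\ell_0=2\sinh2\pi z,\qquad \ell_1=e^{-\pi z}W,\qquad r_1=e^{\pi z}W,\tag{10}$$

and the reflection $x\to-x$ gives $r_n(z;s,q)=\ell_n(-z;q,s)$.

Now apply the Plücker identity with $m'=m+2n$:

$$[v_m,u_{m'}][v_{m+2},u_{m'+2}]-[v_m,u_{m'+2}][v_{m+2},u_{m'}]=[v_m,v_{m+2}][u_{m'},u_{m'+2}].$$

On the right, the choice of half-plane affects only the half-turns of $v_{m+2}$ and $u_{m'}$ about their own singular points. These produce the factor $e^{\mp i\pi(\kappa_{m+2}+\kappa_{m'})}$, which is exactly the factor removed in defining $\ell_n$ and $r_n$. Thus

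$$\ell_n^+\ell_n^--\ell_{n+1}\ell_{n-1}=r_n^+r_n^--r_{n+1}r_{n-1}\equiv P_n.\tag{11}$$

For $n=1$, Eqs. (10) and (11) imply

$$W^+W^-=\ell_2+r_2,\qquad P_1=e^{2\pi z}\ell_2+e^{-2\pi z}r_2.\tag{12}$$

To take logarithms we must show that these functions have no zeros near the real axis. Fix $s,q>0$. On the line $x=x_m+i\xi$, set $u_m=e^{-i\pi(1/2+\kappa)/2}\,\hat u(\xi)$ with $\kappa=\kappa_m$. Then

$$\hat u''=\left[\frac{(\kappa+2ig\xi)^2-\frac14}{\sinh^2\xi}-\frac{2(s^2e^\xi-q^2e^{-\xi})}{\sinh\xi}\right]\hat u,\tag{13}$$

and $\hat u\to a_+(\kappa)e^{2is\xi}+a_-(\kappa)e^{-2is\xi}$ as $\xi\to\infty$. The function $v_m$ obeys the complex conjugate equation.

Let $S=a_+/a_-$ and $\bar X(\kappa)=X(\kappa^*)^*$. Evaluating the Wronskians at $\xi\to\infty$, with $\kappa=n\delta+iz$ and $\kappa'=n\delta-iz$, we find

$$\begin{aligned}
\ell_n&=4s\,e^{2\pi ns}a_-(\kappa)\bar a_-(\kappa')\left[1-e^{-4\pi ns}S(\kappa)\bar S(\kappa')\right],\qquad P_n=d(\kappa)\bar d(\kappa'),\\
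d(\kappa)&=4s\,a_-(\kappa-\delta)a_-(\kappa+\delta)E(\kappa),\qquad E(\kappa)=e^{2\pi s}S(\kappa-\delta)-e^{-2\pi s}S(\kappa+\delta).
\end{aligned}\tag{14}$$

In particular $P_n^+P_n^-=P_{n+1}P_{n-1}$.

For $g=0$, Eq. (13) is hypergeometric in $e^{-2\xi}$, and Gauss' connection formula gives the leading factor in

$$a_\pm(\kappa)=\frac{\sqrt\pi\,2^{-\kappa}\,\Gamma(\pm2is)}{\Gamma(\frac12+\kappa\pm is+iq)\,\Gamma(\frac12+\kappa\pm is-iq)}\,[1+O(g)].\tag{15}$$

The error is *uniform* in ${\rm Re}\,\kappa\ge0$. For $|\kappa|\le1$ this follows from smooth dependence on $g$. For $|\kappa|\ge1$, substitute $t=\ln\coth(\xi/2)$ and $\hat u\propto(\sinh\xi)^{1/2}\varphi(t)$, with $\varphi\simeq e^{-\kappa t}$ at large $t$. This gives the radial equation

$$\varphi''=\left[\kappa^2-\frac{\frac14+4s^2}{t^2}+U(t)+4ig\kappa\xi-4g^2\xi^2\right]\varphi .$$

Here $U$ is independent of $\kappa$ and $g$, and $U$, $\xi$ and $\xi^2$ are integrable over $0<t<\infty$.

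Treat the last three terms by Volterra iteration about $\sqrt t\,K_{2is}(\kappa t)$. Use the norm $\sup|\varphi|/\omega$, where $\omega=e^{-t\,{\rm Re}\,\kappa}[|\kappa|t/(1+|\kappa|t)]^{1/2}$. The modified Bessel functions $I_{2is}(X)$ and $K_{2is}(X)$ are bounded by $Ce^{\pm{\rm Re}X}(1+|X|)^{-1/2}$, so the weighted Green function is bounded by $C'/|\kappa|$. Gronwall's inequality then shows that $g$ changes $\varphi$ by $O(g)\,\omega$.

As $t\to0$, the coefficients of $t^{1/2\mp2is}$ in $\varphi$, which are proportional to $a_\pm$, therefore change by $O(g|\kappa|^{1/2})$. By Stirling's formula their moduli at $g=0$ are bounded below by a multiple of $|\kappa|^{1/2}$. This establishes (15).

At $g=0$ the functions $S$, $1/S$ and $S'/S$ are bounded for ${\rm Re}\,\kappa\ge0$. Moreover $|S|=1$ for real $\kappa$, while

$$|S(i\nu)|^2=\frac{\cosh2\pi(\nu+s)+\cosh2\pi q}{\cosh2\pi(\nu-s)+\cosh2\pi q}.$$

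The maximum principle gives $|S|\le e^{2\pi s}$ in the half-plane, and $|S|\le1$ in its lower quadrant.

For small $\delta$, Eqs. (14) and (15) now show that $d$ has no zeros for ${\rm Re}\,\kappa\ge\delta$. In the strip $|{\rm Im}\,z|\le\delta$, they show that $\ell_n$ has no zeros for $n\ge2$, and that $\ell_1$ has none for ${\rm Re}\,z\le0$. Reflection gives the same for $r_n$, and for $r_1$ when ${\rm Re}\,z\ge0$. By (10), $W$ has no zeros in the whole strip.

Thus $W$, and $\ell_n$, $r_n$, $P_n$ for $n\ge2$, are positive on the real axis and have analytic, polynomially bounded logarithms in the strip. Each therefore satisfies $G*\ln(X^+X^-)=\ln X$.

We can now write down the solution of (8):

$$\eta_{sn}=\frac{\ell_{n+1}\ell_{n+3}}{P_{n+2}}\ \ (n\ge0),\qquad \eta_{qn}=\frac{r_{n-1}r_{n+1}}{P_n}\ \ (n\ge2),\qquad \eta_{q1}=e^{4\pi z}\eta_b=\frac{r_2}{\ell_2}.\tag{16}$$

Indeed, (11) and (12) give

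$$e^{f_{sn}}=\frac{\ell_{n+2}^+\ell_{n+2}^-}{P_{n+2}},\quad e^{f_{qn}}=\frac{r_n^+r_n^-}{P_n}\ \ (n\ge2),\quad e^{f_{q1}}=\frac{W^+W^-}{\ell_2},\quad e^{f_b}=\frac{e^{-2\pi z}P_1}{\ell_2},$$

and each line of (8) follows on convolving with $G$. For example, $G*(f_{s1}+f_{q1}-f_b)=\ln(\ell_3W/P_2)+\pi z$.

For large $n$, Eq. (14) gives $f_{s,n-2}=4\pi ns-2\ln|E(n\delta+iz)|+o(1)$. The function $\ln|E|$ is bounded and harmonic, and $K_n$ is the Poisson kernel that shifts its argument by $n\delta$. It therefore cancels from the boundary condition (9), leaving $-4\pi s=-2h_s/T$ as required. The condition on $f_{qn}$ follows by reflection.

This solution is unique in the natural class. Arrange the functions in the chain $\dots,s1,s0,q1,q2,\dots$, and let $N_j$ be the supremum of the difference between $\ln\eta_j$ and that of a second solution. Suppose that $N_j$ is finite and $o(|j|)$. Since $\int G=\frac12$, Eq. (8) gives $2N_j\le N_{j-1}+N_{j+1}$, so $N_j$ is constant. Because $\ln\eta_{q1}$ is bounded, $|\partial(f_{q1}-f_b)/\partial\ln\eta_{q1}|$ is uniformly less than one. The inequality at $s0$ then forces the constant to vanish.

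It remains to evaluate $F$. We subtract its values at two nonzero choices of $(s,q)$, which makes all the logarithms bounded on the real axis. For such differences,

$$-F/T=\ln W+(K_1-G-G*K_2)*\ln\ell_2+G*(K_2*\ln P_1-K_1*\ln P_2).$$

The second term vanishes because $G$ and $K_n$ have Fourier transforms $1/(2\cosh k\delta)$ and $e^{-n\delta|k|}$. The third vanishes because both Poisson integrals equal $\ln P_3$.

Hence $e^{-F/T}$ is proportional to $W$ for small $\delta$, with a field-independent coefficient. Analyticity extends this to every $\delta>0$, and continuity extends it to zero field. This completes the derivation of (5). As a check, at $\delta=0$ Eqs. (14) and (15) give $W=2e^{-\pi z}\cosh2\pi s+2e^{\pi z}\cosh2\pi q$, the partition function of the isolated ion.

We now turn to low temperatures, where $g\to\infty$ and (4) becomes semiclassical. We hold fixed $\theta$ and

$$y_s=\frac{h_s^2e^{-\theta}}{4\Delta_0T},\qquad y_q=\frac{h_q^2e^{\theta}}{4\Delta_0T},\qquad y=y_s+y_q .$$

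With $\tilde x=x+i\theta$ and $p=2\tilde x/\cos x$, the potential in (4) is

$$g^2p^2+\frac{4g\,(y_se^{-i\tilde x}+y_qe^{i\tilde x})}{\cos x}-\frac1{4\cos^2x}.$$

It has a double turning point at $\tilde x=0$.

Join this point to $x=\frac\pi2$ by a horizontal segment followed by a vertical one. On the first, ${\rm Re}\cos x\ge0$. On the second, ${\rm Re}(p\,dx)=\pi|dx|/\sinh|{\rm Im}\,x|$. Thus ${\rm Re}\int p\,dx$ increases along the path, and the Liouville–Green approximation [11] holds uniformly away from the turning point. The term $-1/(4\cos^2x)$ is the Langer term that keeps it valid up to the singular endpoint. It gives

$$\frac{u}{u_0}\to\exp\int_{\tilde x}^{R}\left(y_se^{-it}+y_qe^{it}\right)\frac{dt}{t},\qquad R=\frac\pi2+i\theta.\tag{17}$$

Near the turning point, set $X=2\tilde x\sqrt{g/\cosh\theta}$. Equation (4) becomes $\psi_{XX}=(X^2/4+y)\psi$, so $u$ is proportional to the parabolic cylinder function $D_{-y-1/2}(X)\sim X^{-y-1/2}e^{-X^2/4}$. We match it to (17) in the overlap region $g^{-1/2}\ll\tilde x\ll g^{-1/3}$. Relative to zero field, its coefficient is

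$$\left(2R\sqrt{g/\cosh\theta}\right)^{y}e^{y_sJ_s+y_qJ_q},\qquad J_{s,q}=\int_0^R\frac{e^{\mp it}-1}{t}\,dt .$$

The solution $v$ is the mirror image, proportional to $D_{-y-1/2}(-X)$ with $R$ and $J_{s,q}$ conjugated. The Wronskian of the two cylinder functions is $\sqrt{2\pi}/\Gamma(\frac12+y)$. Therefore

$$F(h_s,h_q)-F(0,0)=T\left[\ln\frac{\Gamma(\frac12+y)}{\sqrt\pi}-y_s\ln\frac{T_s}T-y_q\ln\frac{T_q}T+o(1)\right],\tag{18}$$

$$T_{s,q}=\frac{\Delta_0^2+\epsilon^2}{2\Delta_0\cosh\theta}\;e^{2\,{\rm Re}\,J_{s,q}}.$$

The gamma function is the known crossover function of the two-channel fixed point [12,13]. Here it follows from the microscopic model, with all its scales in closed form.

The estimates are uniform for complex $y_s,y_q$ near zero, so (18) may be differentiated. Its linear terms give

$$\begin{aligned}
\chi_1&=A\ln\frac{4e^{\gamma_E}T_s}{T}+o(1),& A&=\frac{\mu_0^2e^{-\theta}}{2\Delta_0},\\
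\Delta\chi_3&=A_Q\ln\frac{4e^{\gamma_E}T_q}{T}+o(1),& A_Q&=\frac{Q^2e^{\theta}}{4\Delta_0},
\end{aligned}\tag{19}$$

where $\gamma_E$ is Euler's constant. Thus $Ty=\frac12AB^2+\frac1{24}A_Q\Phi B^4$. The next terms of $\ln\Gamma(\frac12+y)$ are $\frac{\pi^2}4y^2-\frac73\zeta(3)y^3$, and collecting $B^4$ and $B^6$ yields (7).

Equation (19) can be checked in two independent ways. For $\theta\gg1$ we have $2\,{\rm Re}\,J_s\simeq\pi e^\theta/\theta^2$. The constant in $\chi_1$ then tends to $2\mu_0^2\Delta_0/\pi\epsilon^2$, as second-order perturbation theory in $V$ requires. At $\epsilon=0$, $\mu_0=\frac12$ and $\Delta_0\approx0.03$ in units of the bandwidth, we obtain $A\approx4$. The Monte Carlo slope published in Ref. [6] is $0.029/0.00662\approx4.4$.

So far we have omitted the excited crystal-field levels, except through $Q$. A standard scaling analysis shows that they leave (7) unchanged, provided the ion still flows to the two-channel fixed point. That fixed point consists of a Majorana zero mode $\gamma$ and eight free Majorana fields $\psi_a$ [12,14]. Three of the relevant operators $i\gamma\psi_a$ form a magnetic $\Gamma_4$ triplet, three transform as $\Gamma_3+\Gamma_2$, and two carry charge.

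The perturbation $i\gamma\sum_a\lambda_a\psi_a$ is quadratic. It multiplies the partition function by $\prod_{n\ge0}[1+y/(n+\frac12)]$, cut off at high frequency, with $Ty\propto\sum_a\lambda_a^2$ [13]. The marginal operators $\psi_a\psi_b$ only rotate and rescale $\lambda$. Cubic symmetry and time reversal then require

$$Ty=\tfrac12AB^2+\tfrac1{24}(A'+A_Q\Phi)B^4+O(B^6),$$

which again gives (7). No symmetry forces $A$ to vanish, since even for a $\Gamma_3$ ion the field acts linearly on the channel index [2]. In this general setting $A_Q$ may have either sign, because the dipolar coupling contains a term proportional to $B_a^3$.

Irrelevant operators do not alter these leading terms. A contribution with $k$ factors of $\lambda$, and irrelevant vertices whose dimensions exceed unity by a total $\nu$, scales as $T^{1+\nu-k/2}$ up to logarithms. At order $B^{2n}$ we have $k\le2n$, so the isotropic $T^{1-n}$ term is unaffected. Only two cases could compete with the anisotropic $T^{2-n}$ term. For $\nu=\frac12$, the vertex $\gamma\psi_a\psi_b\psi_c$ gives zero, because it is antisymmetric and only one combination of the fields couples to $\gamma$. For $\nu=1$ and $k=2n$, the vertices are zero-field cubic invariants of dimension at most two. Since $\Gamma_4$ does not occur in products of $\Gamma_3$ and $\Gamma_2$, these contain the magnetic triplet only through $\psi_1\psi_2\psi_3$ or $\sum_{a\le3}\psi_a\partial\psi_a$, both of which are isotropic. Finally, Van Vleck backgrounds are nonsingular and drop out of (7).

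These results change the meaning of the anisotropy. In the model (3), for every finite $\epsilon$,

$$\frac{\Delta\chi_3}{\chi_3^{111}}\simeq-\frac{T}{T_\times}\ln\frac{4e^{\gamma_E}T_q}{T}\;\longrightarrow\;0,\qquad T_\times=\frac{3\pi^2A^2}{2A_Q}=\frac{3\pi^2\mu_0^4}{2Q^2\Delta_0}\,e^{-3\theta}.\tag{20}$$

Close to integer $5f^2$ valence, $T_\times$ is exponentially small, and the criterion of Ref. [3] remains useful well above it. At intermediate valence there is no such suppression. An ion whose lowest doublet is quadrupolar can then show a negative, nearly isotropic $\chi_3$ that grows on cooling. Within (3), the ordering of the doublets is instead given by the ratio of the *slopes*,

$$\frac{A_Q}{A}=\frac{Q^2}{2\mu_0^2}\,e^{\pi\epsilon/\Delta_0},$$

and their product $AA_Q=\mu_0^2Q^2/8\Delta_0^2$ gives the hybridization.

We now return to UBe$_{13}$. Its logarithmic $\chi_1$, nearly isotropic negative $\chi_3$ and positive $\chi_5$ [3,5] all agree qualitatively with (7), so the test rests on the amplitude. The value $\chi_3\approx-0.12$ emu mol$^{-1}$ T$^{-3}$ at 10 K, which Ref. [6] reports as close to experiment, would require $A\approx2.6\times10^{-3}$ emu/mol. The linear susceptibility would then fall by about 0.008 emu/mol between 1 and 20 K. Its low-temperature value is 0.012–0.016 emu/mol [6], and the Curie–Weiss fit of Ref. [5] extrapolates to 0.012 emu/mol at 20 K. This suggests that the measured $|\chi_3|$ is at least four times too large for independent two-channel ions. The comparison is only an estimate: it combines different samples, uses an extrapolation, and is not made at asymptotically low temperature.

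Two measurements on dilute uranium or praseodymium alloys would be more decisive. Both should be made well below the Kondo temperature, but above the scales set by residual strain and intersite coupling. First, $\chi_1$, $\chi_3$ and $\chi_5$ from a single set of magnetization curves would test (7) directly. Second, ultrasound can show whether the quadrupole and the dipole couple to the same zero mode. A $\Gamma_3$ strain $\varepsilon$ adds a term proportional to $\varepsilon^2$ to $Ty$. The $B^2\varepsilon^2$ term of (18) then gives, for $c=\frac12(c_{11}-c_{12})$ at $B=0$,

$$\frac{\partial^2c}{\partial B^2}\simeq\frac{\pi^2A}{2T}\,\frac{\partial c}{\partial\ln T},\tag{21}$$

from which the magnetoelastic coupling has cancelled.

In conclusion, we have reduced the field-dependent thermodynamics of the two-channel Anderson model to one linear differential equation, and obtained $\chi_3$ at all temperatures and valences. Its leading low-temperature term is an isotropic $-1/T$ divergence, and the quadrupolar logarithm is subleading. The amplitude of this divergence is fixed by the linear susceptibility, so the two-channel scenario can be tested without knowing the valence or the crystal-field scheme.

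---

[1] D. L. Cox, Phys. Rev. Lett. **59**, 1240 (1987).

[2] D. L. Cox and A. Zawadowski, Adv. Phys. **47**, 599 (1998). A crossover scale roughly proportional to $B^2$ was found numerically for a non-Kramers ion in arXiv:1409.3061.

[3] A. P. Ramirez, P. Chandra, P. Coleman, Z. Fisk, J. L. Smith and H. R. Ott, Phys. Rev. Lett. **73**, 3018 (1994).

[4] F. G. Aliev *et al.*, Europhys. Lett. **32**, 765 (1995).

[5] Y. Shimizu *et al.*, arXiv:2512.19100.

[6] A. Schiller, F. B. Anders and D. L. Cox, Phys. Rev. Lett. **81**, 3235 (1998).

[7] C. J. Bolech and N. Andrei, Phys. Rev. Lett. **88**, 237206 (2002), arXiv:cond-mat/0204392; see also arXiv:cond-mat/0407646.

[8] H. Johannesson, N. Andrei and C. J. Bolech, Phys. Rev. B **68**, 075112 (2003), Sec. IV E.

[9] P. Dorey, C. Dunning and R. Tateo, J. Phys. A **40**, R205 (2007), and references therein.

[10] V. V. Bazhanov, S. L. Lukyanov and A. M. Tsvelik, Phys. Rev. B **68**, 094427 (2003); D. Gaiotto, J. H. Lee and J. Wu, arXiv:2003.06694. Field terms like those in (4) occur in the paperclip equation of S. L. Lukyanov, E. S. Vitchev and A. B. Zamolodchikov, Nucl. Phys. B **683**, 423 (2004).

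[11] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 6.

[12] V. J. Emery and S. Kivelson, Phys. Rev. B **46**, 10812 (1992). For a resonant-level treatment of the mixed-valence problem, see A. Iucci and C. J. Bolech, arXiv:0709.3617.

[13] E. Sela, A. K. Mitchell and L. Fritz, Phys. Rev. Lett. **106**, 147202 (2011); A. K. Mitchell and E. Sela, Phys. Rev. B **85**, 235127 (2012).

[14] J. M. Maldacena and A. W. W. Ludwig, Nucl. Phys. B **506**, 565 (1997).
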